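\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\oh}{\tfrac12}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of Wong's lower bound for the joint distribution of central $L'$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the generalised Riemann hypothesis, Wong proved a lower bound of Keating--Snaith type for the joint distribution of the central derivatives of up to three modular $L$-functions twisted by a common quadratic character. We give a short proof, with the same hypothesis and the same constant. A single explicit formula detects the low-lying zeros and, once integrated, approximates the logarithm of the central derivative. The averaging needs only Gauss sums to prime moduli. As an application, we recover Wong's theorem on orders of Tate--Shafarevich groups without any further moment calculation.
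\end{abstract}

\maketitle

\section{Introduction}

Keating and Snaith \cite{KS} conjectured that central $L$-values in a family of quadratic twists are log-normally distributed. For twists of an elliptic curve, Radziwi\l\l{} and Soundararajan obtained a one-sided upper bound in \cite{RS15}. In \cite{RS24}, assuming the generalised Riemann hypothesis (GRH), they refined the non-vanishing theorem of Heath-Brown \cite{HB} into a lower bound. Their argument has since been carried to other families by Lesesvre and Suriajaya \cite{LS1} and by Lin and Wong \cite{LW}, and it is axiomatised in \cite{LS2}. Wong \cite{Wo} extended it to the central derivatives of several forms at once. The purpose of this article is to give a simpler proof of that result.

Let $f$ be a holomorphic cuspidal newform of even weight $k$, level $N$ and trivial central character, with Hecke eigenvalues $\lambda_f(n)$ normalised so that Deligne's bound reads $|\lambda_f(p)|\le 2$. Write $\epsilon_f$ for its root number and $\chi_d=(\frac{d}{\cdot})$ for the Kronecker symbol. If $d$ is a fundamental discriminant prime to $2N$ (we allow $d=1$), then
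$$
L(s,f\otimes\chi_d)=\sum_{n\ge1}\frac{\lambda_f(n)\chi_d(n)}{n^s}
$$
is entire, with conductor $Nd^2$ and root number $\epsilon_f\chi_d(-N)$. Let $\F_f$ be the set of those $d$ for which this root number is $-1$. The following is \cite[Theorem 1.1]{Wo}.

\begin{thm}\label{main}
Let $M\in\{1,2,3\}$, and let $f_1,\dots,f_M$ be distinct newforms as above, of levels $N_1,\dots,N_M$. Suppose that $L(s,f_j\otimes\chi)$ satisfies GRH for every $j$ and every Dirichlet character $\chi$. Put $\F=\bigcap_j\F_{f_j}$ and $\F_X=\{d\in\F: X<|d|\le 2X\}$. Then for every fixed box $B=\prod_{j=1}^M(\alpha_j,\beta_j)$, as $X\to\infty$,
$$
\#\bigg\{d\in\F_X:\bigg(\frac{\log|L'(\oh,f_j\otimes\chi_d)|-\oh\log\log|d|}{\sqrt{\log\log|d|}}\bigg)_{j\le M}\in B\bigg\}
\ge\Big(1-\frac M4\Big)\big(\Psi_M(B)+o(1)\big)\#\F_X,
$$
where $\Psi_M(B)=(2\pi)^{-M/2}\int_Be^{-|\mathbf v|^2/2}\,d\mathbf v$.
\end{thm}

\noindent{\bf Remark.} In \cite{Wo} the factor $(2\pi)^{-M/2}$ is printed as $(2\pi)^{-1}$ for every $M$. This is a misprint: both the proof and the non-vanishing proportions deduced there use the standard normal probability measure. For elliptic curves, Diaconu \cite{Di} has observed that simultaneous non-vanishing for almost all $d\in\F$ follows from Goldfeld's conjecture, a proof of which is announced in \cite{OA}. That deduction does not address the size of the values.

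\medskip

Our argument also covers the second main result of \cite{Wo}. Let $E$ be the elliptic curve $y^2=F(z)$, with $F$ a monic integral cubic. Let $f_E$ be its newform and $E_d$ its quadratic twist by $d$. With $R$, $\Omega$ and $\Tam$ denoting the regulator, the real period and the product of the Tamagawa numbers, put
$$
S(E_d)=\frac{L'(\oh,E_d)\,|E_d(\mathbb Q)_{\rm tors}|^2}{R(E_d)\Omega(E_d)\Tam(E_d)} .
$$
In analytic rank one, the Birch and Swinnerton-Dyer conjecture (BSD) asserts that $S(E_d)=|\Sha(E_d)|$. For $g$ in the Galois group $G$ of $F$, let $c(g)$ be one more than the number of roots fixed by $g$, and put
$$
\mu(E)=-\frac12-\frac1{|G|}\sum_{g\in G}\log c(g),\qquad
\sigma(E)^2=1+\frac1{|G|}\sum_{g\in G}(\log c(g))^2 .
$$
Let $\Xi_E$ be the centred normal law on $\mathbb R^2$ with unit variances and correlation $1/\sigma(E)$.

\begin{thm}[{\cite[Theorem 1.3]{Wo}}]\label{sha}
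Assume the hypotheses of Theorem \ref{main} with $M=1$ and $f_1=f_E$. For every fixed open box $B\subset\mathbb R^2$, at least $\frac34(\Xi_E(B)+o(1))\#\F_X$ elements $d$ of $\F_X$ satisfy
$$
\bigg(\frac{\log|L'(\oh,E_d)|-\oh\log\log|d|}{\sqrt{\log\log|d|}},\
\frac{\log\big(|S(E_d)|R(E_d)/\sqrt{|d|}\big)-(\mu(E)+1)\log\log|d|}{\sigma(E)\sqrt{\log\log|d|}}\bigg)\in B .
$$
Under BSD in analytic rank one, $|S(E_d)|$ may be replaced by $|\Sha(E_d)|$.
\end{thm}

\noindent{\bf Remark.} (i) We keep the central idea of \cite{RS24}: a short sum over primes remains Gaussian when each $d$ is weighted by a one-level density, and this weight is large when a pair of zeros lies near $\oh$. The use of the Cram\'er--Wold device is taken from \cite{Wo}. The next three items describe what is simplified.

\noindent(ii) In \cite[Proposition 3.1]{Wo}, $\log|L'|$ is approximated by means of the Hadamard product and Selberg's identity. The error is a sum over zeros, which is controlled by a second average over the family \cite[Lemma 3.4]{Wo}. We use a weight with a strictly positive kernel, so that one inequality controls all the zeros of an individual twist. The approximation then follows by integrating the explicit formula from which the weight was built. The kernel is an average of Fej\'er kernels, a device used at a different scale in \cite[Lemma 2]{RS24}. The constant of integration is found by an Abelian argument, as in the work of Goldfeld \cite{Go} and Conrad \cite{Co} on partial Euler products.

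\noindent(iii) The longest step of \cite{Wo} is the evaluation, in three cases, of the one-level density twisted by $\chi_d(\ell)$ \cite[Proposition 2.1]{Wo}. It requires M\"obius inversion and Gauss sums to composite moduli. We instead fix the residue class of $d$ modulo $\ell$, and we remove the small primes from the weight by the Cauchy--Schwarz inequality. What remains is one upper bound, Lemma \ref{poisson}, with no main term and no cases. It is proved by Poisson summation and GRH, as in \cite{HB,RS24}. Following \cite[\S8]{HB}, we use positivity to avoid sieving for square-free integers.

\noindent(iv) No moment is computed combinatorially. We compare with a sum of independent random variables, as in Billingsley's proof of the Erd\H os--Kac theorem \cite[\S30]{Bi}. This applies to arbitrary functions of $d$ modulo $p$, and so it includes the Tamagawa numbers.

\medskip

Section \ref{notation} records the classical facts that we use and states two propositions. Theorem \ref{main} is deduced from them in Section \ref{deduction}, and they are proved in Sections \ref{pointwise} and \ref{moments}. Section \ref{remarks} treats Theorem \ref{sha} and twists of even sign.

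\section{Notation and the key propositions}\label{notation}

We assume the hypotheses of Theorem \ref{main} throughout, and we may suppose that $\F$ is non-empty. The letter $f$ denotes one of the $f_j$, and $u_+=\max(u,0)$. Write $-\frac{L'}{L}(s,f)=\sum_n\Lambda_f(n)n^{-s}$. Then $|\Lambda_f(n)|\le2\Lambda(n)$ and $\Lambda_f(p)=\lambda_f(p)\log p$, while $\Lambda_f(p^2)=(\lambda_f(p)^2-2)\log p$ for $p\nmid N$.

We use three classical facts about these $L$-functions. The first is the explicit formula for the Fej\'er kernel $h(u)=(\sin(u/2)/(u/2))^2$; see \cite[Theorem 5.12]{IK}, and \cite[\S2]{HB} for this kernel. If $d$ is a fundamental discriminant prime to $2N$, and $\oh+i\gamma$ runs with multiplicity over the non-trivial zeros of $L(s,f\otimes\chi_d)$, then uniformly for $T\ge1$,
\begin{equation}\label{explicit}
\sum_\gamma h(\gamma T)=\frac{2\log|d|+O(1)}{T}-\frac2T\sum_n\frac{\Lambda_f(n)\chi_d(n)}{\sqrt n}\Big(1-\frac{\log n}{T}\Big)_+ .
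\end{equation}
(The gamma factor contributes $\ll\int h(tT)\log(2+|t|)\,dt\ll1/T$.) The second is the Rankin--Selberg estimate (see \cite[Ch.~5]{IK} and \cite{LWY})
\begin{equation}\label{RS}
\sum_{p\le z}\frac{\lambda_{f_i}(p)\lambda_{f_j}(p)\log p}{p}=\delta_{ij}\log z+O(1)\qquad(z\ge1).
\end{equation}
The third is the prime number theorem under GRH: for every Dirichlet character $\chi$ modulo $n$,
\begin{equation}\label{PNT}
\sum_{p\le z}\lambda_f(p)\chi(p)\log p\ll\sqrt z\,\log^2(nz)\qquad(z\ge2).
\end{equation}
This is \cite[Theorem 5.15]{IK} for the newform attached to $f\otimes\chi$; the higher prime powers and the primes dividing $nN$ are absorbed in the bound.

Fix an integer $y\ge20$, and put
$$
\eta=1/y,\qquad N_0=8N_1\cdots N_M,\qquad q=N_0\,(y!)^2 .
$$
Let $\D$ be the set of integers that have the same sign and the same residue modulo $q$ as some element of $\F$, and let $\D_X=\{d\in\D:X<|d|\le2X\}$. Every $d\in\D$ is prime to $N_0$ and congruent to $1$ modulo $4$. The symbols $\chi_d(-N_j)$ depend only on the sign of $d$ and on $d$ modulo $N_0$, and they do not change when a square factor is removed from $d$. Hence the square-free part $d^*$ of any $d\in\D$ lies in $\F$.

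It follows that each element of $\D\setminus\F$ is divisible by some $p^2$, and $p>y$ by the choice of $q$. Also, $\F$ contains all square-free integers of one sign in some reduced class modulo $N_0$. Therefore, for large $X$,
\begin{equation}\label{sqfree}
\#(\D_X\setminus\F_X)\le\sum_{p>y}\frac{4X}{p^2}\le4\eta X
\qquad\text{and}\qquad \#\F_X\gg_{N_0}X .
\end{equation}

Fix a smooth $\Phi:\mathbb R\to[0,1]$ supported in $[1,2]$ with $\int\Phi\ge1-\eta$, and write
$$
\EE[g]=\sum_{d\in\D}g(d)\Phi\Big(\frac{|d|}{X}\Big)\Big/\sum_{d\in\D}\Phi\Big(\frac{|d|}{X}\Big).
$$
Unless stated otherwise, implied constants may depend on the forms, $\eta$ and $\Phi$, and $X$ is large in terms of these. Let $x=X^{1/\log\log\log X}$, let $\PP$ be the set of primes $p\le x$ not dividing $q$, and define
\begin{align*}
P_j(d)&=\sum_{p\in\PP}\frac{\lambda_{f_j}(p)\chi_d(p)}{\sqrt p}\Big(1-\frac{\log p}{\log x}\Big)^2,\\
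Q_j(d;T)&=\frac2T\sum_{p\nmid q}\frac{\lambda_{f_j}(p)\chi_d(p)\log p}{\sqrt p}\Big(1-\frac{\log p}{T}\Big)_+ .
\end{align*}
Our weight is
\begin{equation}\label{W}
W(d)=w-\sum_{j=1}^M\frac1\eta\int_{2-2\eta}^{2-\eta}Q_j(d;t\log X)\,dt,\qquad\text{where }w=M\big(\oh+2\eta\big).
\end{equation}

The first proposition concerns one twist at a time.

\begin{prop}\label{propA}
\textup{(i)} For every $d\in\D_X$ we have $W(d)\ge0$.

\noindent\textup{(ii)} If $d\in\F_X$ and $W(d)\le2-2\eta$, then for each $j$ we have $L'(\oh,f_j\otimes\chi_d)>0$ and
$$
\log L'(\oh,f_j\otimes\chi_d)=P_j(d)+\oh\log\log X+O\big((\log\log\log X)^2\big).
$$
\end{prop}

The second is a central limit theorem which holds both with and without the weight. In it, a function on $\mathbb Z/p\mathbb Z$ is regarded as a random variable under the uniform measure.

\begin{prop}\label{propB}
Fix $n\ge1$. For each $X$ and each $p\in\PP$, let $v_p:\mathbb Z/p\mathbb Z\to\mathbb R^n$ have mean zero. Suppose that, as $X\to\infty$,
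$$
\max_{p,b}|v_p(b)|\to0\qquad\text{and}\qquad\sum_{p\in\PP}\Cov(v_p)\to\Sigma,
$$
where $\Sigma$ is positive definite. Put $V(d)=\sum_{p\in\PP}v_p(d)$, and let $\nu$ be the centred normal law with covariance matrix $\Sigma$. Then for every box $B\subset\mathbb R^n$,
$$
\EE[\one_{V\in B}]\to\nu(B)\qquad\text{and}\qquad\EE[\one_{V\in B}\,W]\to w\,\nu(B).
$$
\end{prop}

\section{Proof of the main theorem}\label{deduction}

Let $V$ and $\nu$ be as in Proposition \ref{propB}, and let $B'$ be a box. Since $W\ge0$, we have $\one_{W\le2-2\eta}\ge1-W/(2-2\eta)$. Hence
$$
\EE[\one_{V\in B'}\,\one_{W\le2-2\eta}]\ge\Big(1-\frac{w}{2-2\eta}\Big)\nu(B')+o(1).
$$
Here $w/(2-2\eta)$ is less than $1$ and equals $M/4+O(\eta)$. The denominator of $\EE$ is at least $(1-\eta+o(1))\#\F_X$, and $\Phi\le1$. Discarding $\D_X\setminus\F_X$ by \eqref{sqfree}, we obtain for large $X$
\begin{equation}\label{count}
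\#\{d\in\F_X:V(d)\in B',\ W(d)\le2-2\eta\}\ge\Big(\Big(1-\frac M4\Big)\nu(B')-O(\eta)\Big)\#\F_X ,
\end{equation}
where the constant in $O(\eta)$ depends only on $N_0$.

Now take
\begin{equation}\label{vp}
v_p(d)=\frac{\chi_d(p)}{\sqrt{p\log\log X}}\Big(1-\frac{\log p}{\log x}\Big)^2\big(\lambda_{f_1}(p),\dots,\lambda_{f_M}(p)\big),
\end{equation}
so that $V=(P_1,\dots,P_M)/\sqrt{\log\log X}$. These functions have mean zero and tend to zero uniformly. By \eqref{RS} and partial summation, the $(i,j)$ entry of $\sum_p\Cov(v_p)$ is
$$
\frac1{\log\log X}\sum_{p\in\PP}\frac{\lambda_{f_i}(p)\lambda_{f_j}(p)}{p}\Big(1+O\Big(\frac1p+\frac{\log p}{\log x}\Big)\Big)
=\frac{\delta_{ij}\log\log x+O(1)}{\log\log X}\to\delta_{ij}.
$$
Thus \eqref{count} holds with $\nu=\Psi_M$. Let $B'$ be a compact box inside $B$. Since $\log\log|d|=\log\log X+o(1)$, Proposition \ref{propA}(ii) shows that, for every $d$ counted in \eqref{count}, the vector in Theorem \ref{main} is $V(d)+o(1)$, uniformly in $d$. It therefore lies in $B$ when $X$ is large. Letting $X\to\infty$, then $\eta\to0$, and finally letting $B'$ exhaust $B$, we obtain the theorem. \qed

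\section{Proof of Proposition \ref{propA}}\label{pointwise}

Let $d\in\D_X$ and $f=f_j$. As $d^*\in\F$, the function $L(s,f\otimes\chi_{d^*})$ vanishes to odd order at $\oh$. Let $\mathcal Z_j$ be the multiset of ordinates of its non-trivial zeros, with one copy of $0$ removed. Then $\mathcal Z_j$ splits into pairs $\{\gamma,-\gamma\}$, including any remaining copies of $0$. Put
$$
Z_j(T)=\sum_{\gamma\in\mathcal Z_j}h(\gamma T),
$$
so that the left side of \eqref{explicit} for $d^*$ is $1+Z_j(T)$. We shall also use the following consequence of \eqref{RS} and Mertens' theorem:
\begin{equation}\label{squares}
\sum_{p\le z}\frac{\Lambda_f(p^2)}{p}=-\log z+O(1).
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Apply \eqref{explicit} to $d^*$, with $T=t\log X$ and $2-2\eta\le t\le2-\eta$. The first term on the right is at most $(1-\eta)^{-1}+o(1)$. Cubes and higher powers of primes contribute $O(1/T)$. The terms with $p\mid qd$ may be altered at a cost of $o(1)$, because $\sum_{p\mid qd}p^{-1/2}\log p\ll\sqrt{\log X}$ (split the sum at $p=\log X$). So the primes contribute $-Q_j(d;T)+o(1)$. By \eqref{squares} and partial summation, their squares contribute
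$$
\frac2T\int_0^{T/2}\Big(1-\frac{2u}T\Big)du+o(1)=\frac12+o(1).
$$
These estimates are uniform in $d$ and $t$, and $(1-\eta)^{-1}<1+2\eta$. Hence $Z_j(T)\le\oh+2\eta-Q_j(d;T)$ for large $X$. Averaging over $t$ and summing over $j$ gives
\begin{equation}\label{Wzeros}
W(d)\ge\sum_{j=1}^M\sum_{\gamma\in\mathcal Z_j}H(\gamma\log X),\qquad\text{where }H(u)=\frac1\eta\int_{2-2\eta}^{2-\eta}h(tu)\,dt .
\end{equation}
By GRH each $\gamma$ is real, so every term on the right is non-negative.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Now $d=d^*$ and $W(d)\le2-2\eta$. Since the ordinates come in pairs, \eqref{Wzeros} gives $H(\gamma\log X)\le1-\eta$ for every $\gamma\in\mathcal Z_j$. The function
$$
u^2H(u)=\frac2\eta\int_{2-2\eta}^{2-\eta}\frac{1-\cos tu}{t^2}\,dt
$$
is continuous, is positive for $u\ne0$, and has a positive limit as $|u|\to\infty$. The closed set $\{u:H(u)\le1-\eta\}$ omits $0$, as $H(0)=1$. Thus $u^{-2}\ll H(u)$ on this set, and \eqref{Wzeros} yields $\sum_{\gamma\in\mathcal Z_j}(\gamma\log X)^{-2}\ll1$. Since $h(u)\le4/u^2$, we conclude that
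\begin{equation}\label{Zbound}
Z_j(T)\ll(\log X)^2/T^2\qquad\text{for all }T>0 .
\end{equation}

Next we integrate the explicit formula with respect to $T$. The function
$$
D(T)=\sum_{n\ge2}\frac{\Lambda_f(n)\chi_d(n)}{\sqrt n\,\log n}\Big(1-\frac{\log n}T\Big)_+^2
$$
is continuously differentiable for $T>0$ and vanishes for $T\le\log2$. The last term of \eqref{explicit}, with its sign, is exactly $-TD'(T)$. So \eqref{explicit} and \eqref{Zbound} give, for $T\ge1$,
$$
\frac{d}{dT}\big(D(T)+\log T\big)=\frac{2\log|d|+O(1)}{T^2}-\frac{Z_j(T)}{T}\ll\frac{\log X}{T^2}+\frac{(\log X)^2}{T^3}.
$$
Therefore $D(T)+\log T$ tends to a finite limit $A$ as $T\to\infty$, and integration over $[\log x,\infty)$ shows that
\begin{equation}\label{A}
A=D(\log x)+\log\log x+O\big((\log\log\log X)^2\big).
\end{equation}

To identify $A$, note that $\frac{s^3}2\int_0^\infty(T-\log n)_+^2e^{-sT}dT=n^{-s}$. For $\operatorname{Re}s>\oh$, the Euler product therefore gives
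$$
L(\oh+s,f\otimes\chi_d)=\exp\bigg(\frac{s^3}2\int_0^\infty D(T)\,T^2e^{-sT}\,dT\bigg).
$$
As $D(T)\ll_d\log(2+T)$, both sides are holomorphic for $\operatorname{Re}s>0$, and the identity persists there. For real $0<s<1$, substituting $T=u/s$ and using $\int_0^\infty u^2e^{-u}du=2$, we find that
$$
\log\frac{L(\oh+s,f\otimes\chi_d)}{s}=\frac12\int_0^\infty\Big(D\Big(\frac us\Big)+\log\frac us-\log u\Big)u^2e^{-u}\,du .
$$
The expression in parentheses is $O_d(1+|\log u|)$, and it tends to $A-\log u$ as $s\to0$. Since $L(\oh,f\otimes\chi_d)=0$, dominated convergence gives
\begin{equation}\label{abel}
L'(\oh,f\otimes\chi_d)=\exp\big(A-\oh\Gamma'(3)\big).
\end{equation}

Finally, the primes contribute $P_j(d)+O(1)$ to $D(\log x)$, and their cubes and higher powers contribute $O(1)$. By \eqref{squares}, their squares contribute $-\oh\log\log x+O(1+\sum_{p\mid d}1/p)$. Both $\sum_{p\mid d}1/p$ and $\log\log X-\log\log x$ are $O(\log\log\log X)$, so the assertion follows from \eqref{A} and \eqref{abel}.
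\end{proof}

\section{Moment calculations}\label{moments}

We first show that the primes $p>x$ in the weight cancel in every progression of small modulus.

\begin{lemma}\label{poisson}
Let $r\le X$ be a positive multiple of $4$ with no prime factor exceeding $x$, and let $\log x\le T\le2\log X$. For every integer $b$ and either choice of sign,
$$
\sum_{d\equiv b\ (\mathrm{mod}\ r)}\Phi\Big(\frac{\pm d}X\Big)\sum_{x<p\le e^T}\frac{\lambda_f(p)\log p}{\sqrt p}\leg dp\Big(1-\frac{\log p}T\Big)\ll r\,e^{T/2}(\log X)^2 .
$$
\end{lemma}

\begin{proof}
We use only that $\Phi$ is smooth and compactly supported, so it suffices to treat the plus sign. Write $e(t)=e^{2\pi it}$ and $\widehat\Phi(\xi)=\int\Phi(t)e(-t\xi)\,dt$. For $p>x$, let $p\bar p\equiv1\pmod r$. The classes modulo $rp$ lying over $b$ are $bp\bar p+ra$, with $a$ running modulo $p$. Recall that $\sum_a(\frac ap)e(\frac{ma}p)=\varepsilon_p(\frac mp)\sqrt p$, where $\varepsilon_p\in\{1,i\}$ depends only on $p$ modulo $4$. Poisson summation modulo $rp$ then gives
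$$
\sum_{d\equiv b\ (\mathrm{mod}\ r)}\leg dp\Phi\Big(\frac dX\Big)=\frac X{r\sqrt p}\sum_{m\ne0}\varepsilon_p\,e\Big(\frac{mb\bar p}r\Big)\leg{rm}p\widehat\Phi\Big(\frac{mX}{rp}\Big).
$$
The factor $\varepsilon_pe(mb\bar p/r)$ has absolute value $1$ and depends only on $p$ modulo $r$. It is thus a linear combination of the Dirichlet characters modulo $r$, with coefficients of absolute value at most $1$. Also, $p\mapsto(\frac{rm}p)$ is given by a character modulo $4r|m|$. By \eqref{PNT}, for $x\le t\le e^T$,
$$
A_m(t):=\sum_{x<p\le t}\lambda_f(p)(\log p)\,\varepsilon_p\,e\Big(\frac{mb\bar p}r\Big)\leg{rm}p\ll r\sqrt t\,\log^2(|m|X).
$$
By partial summation, the sum in the lemma equals
$$
-\frac Xr\sum_{m\ne0}\int_x^{e^T}A_m(t)\,g_m'(t)\,dt,\qquad\text{where }g_m(t)=\frac1t\Big(1-\frac{\log t}T\Big)\widehat\Phi\Big(\frac{mX}{rt}\Big).
$$
Put $Y=rt/X$. As $\widehat\Phi$ is a Schwartz function, $g_m'(t)\ll t^{-2}(1+|m|/Y)^{-3}$. As $Y\le X^2$, we have $\log^2(|m|X)\ll(1+|m|/Y)(\log X)^2$. Since $\sum_{m\ne0}(1+|m|/Y)^{-2}\le2Y$ for every $Y>0$, the sum is
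\[
\ll X(\log X)^2\int_x^{e^T}t^{-3/2}\,\frac{rt}X\,dt\ll r\,e^{T/2}(\log X)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Write $W=w-Q^\flat-Q^\sharp$, where $Q^\flat$ and $Q^\sharp$ collect the terms of \eqref{W} with $p\le x$ and with $p>x$ respectively.

Fix an integer $m\ge0$. Let $\ell$ be a product of at most $m$ distinct primes of $\PP$, so that $\ell\le x^m=X^{o(1)}$. Let $g$ be a function of period $\ell$ with $|g|\le1$. Each of the positive and negative parts of $\D$ is a union of classes modulo $q$, and we split these into classes modulo $q\ell$. On each of the resulting $O(\ell)$ pieces, $g$ is constant and the sum of $\Phi(|d|/X)$ is $\frac X{q\ell}\int\Phi+O(1)$. The Chinese remainder theorem, and Lemma \ref{poisson} with $r=q\ell$ and $T\le(2-\eta)\log X$, therefore give
\begin{equation}\label{periodic}
\EE[g]=\frac1\ell\sum_{b\ (\mathrm{mod}\ \ell)}g(b)+O\Big(\frac\ell X\Big),\qquad
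\EE[g\,Q^\sharp]\ll\ell^2X^{-\eta/2}(\log X)^2 .
\end{equation}
Both errors remain $o(1)$ when summed over $x^m$ such functions $g$.

Fix a non-zero $\mathbf a\in\mathbb R^n$, and put $u_p=\mathbf a\cdot v_p$, $U=\mathbf a\cdot V$ and $\tau^2=\mathbf a^{\rm T}\Sigma\mathbf a$. Let $U^*=\sum_{p\in\PP}u_p(b_p)$, where the $b_p$ are independent and uniform modulo $p$. For large $X$ we have $|u_p|\le1$, so $U^m$ expands into at most $x^m$ functions $g$ as above. Hence \eqref{periodic} gives
$$
\EE[U^m]=\mathrm E\big[(U^*)^m\big]+o(1),\qquad\EE[U^mQ^\sharp]=o(1),
$$
where $\mathrm E$ is the expectation over the $b_p$. The $u_p$ have mean zero and tend to zero uniformly. Thus, uniformly for complex $|z|\le1$,
$$
\mathrm E\big[e^{zU^*}\big]=\prod_{p\in\PP}\Big(1+\big(\oh+o(1)\big)z^2\Var(u_p)\Big)\to e^{\tau^2z^2/2}.
$$
Comparing Taylor coefficients, we see that $\EE[U^m]$ tends to the $m$-th moment of $N(0,\tau^2)$.

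Next, $Q^\flat(d)=\sum_{p\in\PP}\theta_p\chi_d(p)$ with real $\theta_p\ll(\log p)/(\sqrt p\log X)$. The first part of \eqref{periodic}, with $m=2$, gives
$$
\EE\big[(Q^\flat)^2\big]\le\sum_{p\in\PP}\theta_p^2+o(1)\ll\Big(\frac{\log x}{\log X}\Big)^2+o(1)=o(1).
$$
As $\EE[U^{2m}]$ is bounded, the Cauchy--Schwarz inequality shows that $\EE[U^mQ^\flat]=o(1)$. Consequently
$$
\EE[U^mW]=w\,\EE[U^m]+o(1)\qquad\text{for every fixed }m\ge0 .
$$
In particular $\EE[W]\to w$. By Proposition \ref{propA}(i), $g\mapsto\EE[gW]/\EE[W]$ is then a probability measure. Under it, as under $\EE$, the moments of $\mathbf a\cdot V$ tend to those of $N(0,\mathbf a^{\rm T}\Sigma\mathbf a)$ for every $\mathbf a$. By the method of moments and the Cram\'er--Wold theorem \cite[Theorems 30.2 and 29.4]{Bi}, $V$ converges in law to $\nu$ under both measures. The boundary of a box is $\nu$-null, and the proposition follows.
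\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Remarks on Tate--Shafarevich groups and twists of even sign}\label{remarks}

Let $c(p)\le 4$ be one more than the number of roots of $F$ modulo $p$. We recall the following standard facts from \cite{RS15}. As $d$ varies, the torsion of $E_d$ is bounded and $\Omega(E_d)\asymp|d|^{-1/2}$. For $p\nmid2\operatorname{disc}(F)$, the Tamagawa number of $E_d$ at $p$ is $c(p)$ if $p\mid d$ and $1$ otherwise; at the remaining primes it is bounded. Lastly, the Chebotarev density theorem gives
\begin{align*}
\sum_{p\le z}\frac{\log c(p)}p&=-\big(\mu(E)+\oh\big)\log\log z+O(1),\\
\sum_{p\le z}\frac{(\log c(p))^2}p&=\big(\sigma(E)^2-1\big)\log\log z+O(1).
\end{align*}

\begin{proof}[Proof of Theorem \ref{sha}]
Put $C_p(d)=(\one_{p\mid d}-1/p)\log c(p)$. Any $d\in\F_X$ has $O(\log\log\log X)$ prime factors exceeding $x$, and so
$$
\log\Tam(E_d)=\sum_{p\in\PP}C_p(d)-\big(\mu(E)+\oh\big)\log\log X+O(\log\log\log X).
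$$
If also $W(d)\le2-2\eta$, then by Proposition \ref{propA}(ii) the curve $E_d$ has analytic rank one, and
$$
\log\frac{S(E_d)R(E_d)}{\sqrt{|d|}}-(\mu(E)+1)\log\log X=P_1(d)-\sum_{p\in\PP}C_p(d)+O\big((\log\log\log X)^2\big).
$$
Let $u_p$ be the scalar function \eqref{vp} for $M=1$, and now take
$$
v_p=\bigg(u_p,\ \frac1{\sigma(E)}\Big(u_p-\frac{C_p}{\sqrt{\log\log X}}\Big)\bigg).
$$
The function $C_p$ has mean zero and variance $(1-1/p)(\log c(p))^2/p$. It is constant on the non-zero residues, and hence uncorrelated with $u_p$. So $\sum_p\Cov(v_p)$ tends to the covariance matrix of $\Xi_E$, which is positive definite because $\sigma(E)>1$. Thus \eqref{count} holds with $M=1$ and $\nu=\Xi_E$, and we conclude exactly as in Section \ref{deduction}.
\end{proof}

The same argument proves \cite[Theorem 1]{RS24}, which concerns one form and root number $+1$. In that case no zero is removed in Section \ref{pointwise}, so one takes $w=\frac32+2\eta$, and $D(T)$ itself converges to $\log L(\oh,f\otimes\chi_d)$. The mean becomes $-\oh\log\log|d|$, and the constant becomes $1-\frac34=\frac14$.

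\begin{thebibliography}{99}

\bibitem{Bi} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, New York, 1995.

\bibitem{Co} K. Conrad, \emph{Partial Euler products on the critical line}, Canad. J. Math. \textbf{57} (2005), 267--297.

\bibitem{Di} A. Diaconu, \emph{Goldfeld's conjecture implies simultaneous non-vanishing}, arXiv:2612.09182.

\bibitem{Go} D. Goldfeld, \emph{Sur les produits partiels eul\'eriens attach\'es aux courbes elliptiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 471--474.

\bibitem{HB} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. \textbf{214} (2000), 91--110.

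\bibitem{LS1} D. Lesesvre and A. I. Suriajaya, \emph{Conditional lower bounds on the distribution of central values: the case of modular forms}, arXiv:2411.06218.

\bibitem{LS2} D. Lesesvre and A. I. Suriajaya, \emph{A connection between low-lying zeros and central values of $L$-functions}, arXiv:2605.12688.

\bibitem{LW} H. Lin and P.-J. Wong, \emph{Towards Keating-Snaith's conjecture for cubic Hecke $L$-functions over the Eisenstein field}, arXiv:2511.08783.

\bibitem{LWY} J. Liu, Y. Wang and Y. Ye, \emph{A proof of Selberg's orthogonality for automorphic $L$-functions}, Manuscripta Math. \textbf{118} (2005), 135--149.

\bibitem{OA} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{RS15} M. Radziwi\l\l{} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

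\bibitem{RS24} M. Radziwi\l\l{} and K. Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. \textbf{214} (2024), 481--497; arXiv:2308.00169.

\bibitem{Wo} P.-J. Wong, \emph{On distributions of $L'$-values and orders of Sha groups in families of quadratic twists}, arXiv:2403.18382.

\end{thebibliography}

\end{document}
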